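\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{as}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\ep}[1]{\mathrm{e}^{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\caG}{\mathcal{G}}
\newcommand{\caI}{\mathcal{I}}
\newcommand{\caJ}{\mathcal{J}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\caX}{\mathcal{X}}
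\newcommand{\sfH}{\mathsf{H}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\Xt}{\widetilde{\Xi}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\com}{com}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Rem}{Rem}

\title{An adiabatic theorem for the Bose gas in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an adiabatic theorem for the many-body Schr\"odinger equation of an interacting Bose gas in the continuum, with bounds that are uniform in the volume and without a spectral gap. The gas has a large but fixed density $\rho$ and a smooth, slowly varying pair potential $\rho^{-1}w_{\eps t}$ of positive type. If it starts in its ground state, its energy per unit volume exceeds that of the exact instantaneous ground state by at most $C(\eps^2+\ep{-\rho^c})$, with $\eps^2|\log\eps|$ in place of $\eps^2$ in one dimension. No relation between $\eps$, $\rho$ and the volume is required. Pair correlations follow those of the ground state, and the power $\eps^2$ is attained. The gap is replaced by a vector field on configuration space which transports an approximate ground state, and whose Lipschitz constant does not depend on the number of particles.
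\end{abstract}

\section{Introduction}

A quantum system whose Hamiltonian is changed slowly should stay close to its instantaneous ground state. For a fixed system this is the adiabatic theorem of Born and Fock~\cite{BF} and Kato~\cite{Kato}, and Avron and Elgart~\cite{AE} showed that it does not require a spectral gap. These results give no information about a macroscopic system, because their errors grow with the number of particles.

Bounds that do not depend on the volume were obtained for quantum spin systems by Bachmann, De~Roeck and Fraas~\cite{BDF}. They have been extended to lattice fermions~\cite{MT,GLMP} and recently sharpened to stretched-exponential accuracy~\cite{BMY}. All of these works treat bounded interactions on a lattice, and they rely on a gap or on fast decay of Euclidean correlations. A Bose gas in the continuum lacks both features. Velocities and local particle numbers are unbounded, and sound waves have arbitrarily low frequencies, so that no driving is slow compared with all of them. Bachmann and Schraven~\cite{BS} recently raised the adiabatic problem for bosons in the thermodynamic limit, and solved its counterpart for the effective Gross-Pitaevskii equation in a trap; see also~\cite{GG}. Here we study the Schr\"odinger equation of the gas itself.

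We consider $N$ bosons on the torus $\Lambda=\R^d/L\Z^d$, $d\geq1$, at density $\rho=N/L^d$, with Hamiltonian
\begin{equation}\label{eq:H}
H_s=-\sum_{i=1}^N\Delta_i+\frac1\rho\sum_{i<j}w_s^{\mathrm{per}}(x_i-x_j),\qquad s\in[0,1],
\end{equation}
where $w^{\mathrm{per}}$ is the periodization of $w$. In the slow time $s=\eps t$ the state evolves by
\begin{equation}\label{eq:Schr}
\iu\eps\,\partial_s\Psi(s)=H_s\Psi(s).
\end{equation}
The thermodynamic limit is $L\to\infty$ with $\rho$, $w$ and $\eps$ fixed. The failure of adiabaticity is measured by the excess energy per unit volume,
\begin{equation*}
\caE_s(\Psi)=L^{-d}\bigl(\langle\Psi,H_s\Psi\rangle-\inf\spec H_s\bigr).
\end{equation*}
In these units the mean-field energy is of order $\rho$, Bogoliubov's correction is of order one, and interactions between phonons contribute negative powers of $\rho$. A sudden change of $w$ produces an excess of order one. The mean-field equation sees none of it, since the condensate remains constant in space.

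Our main result, Theorem~\ref{thm:main}, states that for $d\geq2$ a gas which starts in its ground state satisfies
\begin{equation*}
\sup_{L\geq1}\ \sup_{s\in[0,1]}\caE_s(\Psi(s))\leq C\bigl(\eps^2+\ep{-\rho^c}\bigr).
\end{equation*}
This holds however long the process lasts, and the second term lies beyond all orders of perturbation theory. Theorem~\ref{thm:obs} controls pair correlations and gives a lower bound of order $\eps^2$. For non-interacting phonons this heating law was predicted by Polkovnikov and Gritsev~\cite{PG}, and the logarithm that we find for $d=1$ appears in~\cite{DHZ}. The results are derived from an abstract statement, Theorem~\ref{thm:abstract}, which involves neither a gap nor a propagation bound.

The scaling in~\eqref{eq:H} is the usual regime of high density and weak coupling. In three dimensions the scattering length $\mathfrak a$ is of order $\rho^{-1}$, so the gas parameter $\rho\mathfrak a^3$ is small and fixed. Giuliani and Seiringer~\cite{GS} found the ground state energy to Bogoliubov's order in such a regime, and Derezi\'nski and Napi\'orkowski~\cite{DN} found the excitation spectrum when the volume is bounded by a power of $\rho$. The dynamics was studied in~\cite{DFPP,PPS} with the volume tied to the density, and in~\cite{FK} in an iterated limit. These works derive effective equations, and their bounds are not uniform in the duration. Condensation in the thermodynamic limit was recently obtained for dilute hard spheres~\cite{OAI}. It plays no role below, and the case $d=1$ is included. To our knowledge, no adiabatic theorem that is uniform in the volume was previously available for an interacting Bose gas in the continuum.

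\section{Results}

Let $\widehat w(k)=\int w(x)\ep{-\iu k\cdot x}dx$. The potentials $w_s$ are real and even.

\begin{as}(Regularity)\label{as:reg}
The function $\widehat w_s(k)$ is smooth in $k$, and all its $k$-derivatives are $C^2$ in $s$. There is $a>0$ such that $|\partial_s^i\partial_k^\mu\widehat w_s(k)|\leq C_\mu\ep{-|k|^a}$ for $i\leq2$ and all multi-indices~$\mu$.
\end{as}

\begin{as}(Positive type)\label{as:pos}
For all $s\in[0,1]$ we have $\widehat w_s\geq0$ and $\widehat w_s(0)>0$.
\end{as}

Gaussians and suitable compactly supported potentials are examples. Neither $w_s$ nor its total variation in $s$ needs to be small. We write $\Psi^0_s$ for the ground state of $H_s$, which is unique and positive, and we set
\begin{equation*}
\varpi(\eps)=\eps^2\quad\text{if }d\geq2,\qquad\varpi(\eps)=\eps^2|\log\eps|\quad\text{if }d=1.
\end{equation*}

\begin{theorem}\label{thm:main}
If Assumptions~\ref{as:reg} and~\ref{as:pos} hold, there are constants $c,C,\rho_0,\eps_0>0$, depending only on $d$ and $w$, with the following property. For all $L\geq1$ and $N$ with $\rho\geq\rho_0$, all $0<\eps\leq\eps_0$, and every normalized solution of~\eqref{eq:Schr} with finite energy,
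\begin{equation}\label{eq:main}
\sup_{s\in[0,1]}\caE_s(\Psi(s))\leq C\Bigl(\caE_0(\Psi(0))+\varpi(\eps)+\ep{-\rho^c}\Bigr).
\end{equation}
\end{theorem}

Pair correlations are measured by the observables $O_f=\rho^{-1}\sum_{i<j}f^{\mathrm{per}}(x_i-x_j)$. The part of $L^{-d}\langle O_f\rangle$ that is due to correlations is of order one, see~\eqref{eq:Ofvalue}.

\begin{theorem}\label{thm:obs}
Let Assumptions~\ref{as:reg} and~\ref{as:pos} hold, and let $\Psi(0)=\Psi^0_0$.
\begin{enumerate}[(i)]
\item Let $s\in[0,1]$, and let $f$ be a real even function which satisfies the bounds of Assumption~\ref{as:reg} and $|\widehat f|\leq\widehat w_s$. Then, in the setting of Theorem~\ref{thm:main} and with constants that also depend on~$f$,
\begin{equation*}
L^{-d}\bigl|\langle\Psi(s),O_f\Psi(s)\rangle-\langle\Psi^0_s,O_f\Psi^0_s\rangle\bigr|\leq C\bigl(\varpi(\eps)+\ep{-\rho^c}\bigr)^{1/2}.
\end{equation*}
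\item If $w_s$ is not constant in $s$, there are $C,L_0,\rho_0,\eps_0>0$ such that $\sup_s\caE_s(\Psi(s))\geq\eps^2/C$ for all $L\geq L_0$, $\rho\geq\rho_0$ and $0<\eps\leq\eps_0$.
\end{enumerate}
\end{theorem}

\begin{rem}
(i) The initial state in Theorem~\ref{thm:main} is arbitrary. It may contain phonons or vortices, and by linearity it may be a Gibbs state.\\
(ii) A slow dilation of the torus by a factor $\ell(s)$ is included. In comoving coordinates its Hamiltonian is $\ell(s)^{-2}$ times~\eqref{eq:H} with $w_s=\ell(s)^2w(\ell(s)\,\cdot)$, and the prefactor is removed by a change of time.\\
(iii) For $d\geq2$ the heating is of exact order $\eps^2$ whenever $\eps^2\geq\ep{-\rho^c}$. We do not prove that it tends to zero as $\eps\to0$ at fixed $\rho$, uniformly in $L$. We expect that it does, but removing the last term of~\eqref{eq:main} seems to require a convergent construction of the infinite-volume ground state. We also do not treat external potentials or hard cores.
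\end{rem}

\subsection{An abstract setting}

Let $H_s=-\Delta+U_s$ act on a flat torus of any dimension, and let $b_s,X_s$ be real vector fields. We assume that $U,b,X$ are smooth in space and $C^1$ in $s$. We write $\dot F=\partial_sF+X\cdot\nabla F$ and define
\begin{equation}\label{eq:Rr}
R=U+\dv b-|b|^2,\qquad r_i=\dot b_i+\sum_j(\partial_iX_j)b_j-\tfrac12\partial_i\dv X.
\end{equation}
If $b=-\nabla\log\Psi^0_s$, then $R$ is the ground state energy. If moreover the flow of $X$ transports the measures $|\Psi^0_s|^2$, then $r=0$. We only ask that this be approximately true. Let $E_s$ be real and $C^1$ in $s$, let $V\geq0$ be a continuous function, and let $\mathfrak e,\gamma>0$ and $C_0\geq1$.

\begin{as}(Transport)\label{as:transport}
At every point, the Jacobian matrix $DX$ has operator norm at most $C_0$, and
\begin{equation*}
|R-E|+|\dot R-\partial_sE|+|r|^2+\gamma^2|X|^2+\gamma^2|\partial_sX|^2\leq C_0(V+\mathfrak e).
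\end{equation*}
\end{as}

\begin{as}(Coercivity)\label{as:coercive}
As quadratic forms, $V\leq C_0(H_s-E_s+\mathfrak e)$ for all $s$.
\end{as}

\begin{as}(Trial state)\label{as:trial}
We have $\inf\spec H_0\leq E_0+\mathfrak e$.
\end{as}

\begin{theorem}\label{thm:abstract}
If Assumptions~\ref{as:transport}--\ref{as:trial} hold, there is $C$, depending only on $C_0$, such that for $0<\eps\leq\gamma/C$ every normalized solution of~\eqref{eq:Schr} with finite energy satisfies
\begin{equation*}
\sup_{s\in[0,1]}\bigl(\langle H_s\rangle_{\Psi(s)}-\inf\spec H_s\bigr)\leq C\bigl(\langle H_0\rangle_{\Psi(0)}-\inf\spec H_0+\mathfrak e\bigr).
\end{equation*}
\end{theorem}

\subsection{Outline of the paper}

Section~\ref{sec:abstract} contains the short proof of Theorem~\ref{thm:abstract}. Its assumptions are verified for the Bose gas in Section~\ref{sec:main}, which is the main part of the paper. Theorem~\ref{thm:obs} is deduced in Section~\ref{sec:obs}.

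\section{Proof of Theorem~\ref{thm:abstract}}\label{sec:abstract}

By density we may assume that $\Psi$ is smooth. With $a_i=\partial_i+b_i$ we have
\begin{equation}\label{eq:square}
H=\sum_ia_i^*a_i+R.
\end{equation}
Let $D=\sum_i\|a_i\Psi\|^2$ and $W=\langle H\rangle-E+2\mathfrak e$. Assumption~\ref{as:coercive} gives $\langle V\rangle+\mathfrak e\leq C_0W$. By~\eqref{eq:square} and Assumption~\ref{as:transport}, it follows that $D\leq CW$.

The operator $\mathcal T=X\cdot\nabla+\frac12\dv X$ is antisymmetric, so $\mathcal D=\partial_s+[\mathcal T,\,\cdot\,]$ is a derivation that commutes with adjoints. One computes $\mathcal Da_i=-\sum_j(\partial_iX_j)a_j+r_i$. Therefore
\begin{equation}\label{eq:DH}
\langle\mathcal DH\rangle-\partial_sE=2\operatorname{Re}\sum_i\Bigl\langle a_i\Psi,\ r_i\Psi-\sum_j(\partial_iX_j)a_j\Psi\Bigr\rangle+\langle\dot R-\partial_sE\rangle,
\end{equation}
and the right hand side is at most $CW$.

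Let $J=\langle-\iu\mathcal T\rangle=\operatorname{Im}\langle\Psi,X\cdot\nabla\Psi\rangle$. Since $b$ is real, $\nabla$ may be replaced here by $a$, so that $|J|\leq\langle|X|^2\rangle^{1/2}D^{1/2}\leq CW/\gamma$. The same bound holds with $\partial_sX$ in place of $X$. For $\eps\leq\gamma/C$ we thus have $\eps|J|\leq W/2$. By~\eqref{eq:Schr} and~\eqref{eq:DH},
\begin{equation*}
\frac d{ds}(W-\eps J)=\langle\mathcal DH\rangle-\partial_sE-\eps\operatorname{Im}\langle\Psi,\partial_sX\cdot\nabla\Psi\rangle\leq C(W-\eps J).
\end{equation*}
Gr\"onwall's inequality gives $W(s)\leq CW(0)$. The claim follows since $\inf\spec H_s\geq E_s-\mathfrak e$ by Assumption~\ref{as:coercive}, and $E_0\geq\inf\spec H_0-\mathfrak e$ by Assumption~\ref{as:trial}.\hfill$\square$

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Outline of the proof}

We describe a configuration by its density fluctuation,
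\begin{equation*}
h=\rho^{-1},\qquad m=h\sum_{i=1}^N\delta_{x_i},\qquad\varphi=m-1.
\end{equation*}
Up to an additive constant, $hH_s$ equals
\begin{equation*}
\sfH=-h\Delta+U,\qquad U=\tfrac12\langle\varphi,w_s*\varphi\rangle\geq0,
\end{equation*}
where $\langle f,g\rangle=\int_\Lambda fg$. Local averages of $\varphi$ are typically of size $h^{1/2}$.

\paragraph{Step 1: Small fields.}
We look for a ground state of the form $\ep{-S(\varphi)/h}$, and for a transport field which is the gradient of a functional $\Xi(\varphi)$. Both are expanded in $\varphi$ and $h$, with an infrared cutoff $\gamma$. Each order loses only a power of $\log\gamma^{-1}$, so $\gamma$ can be as small as $\ep{-\rho^c}$. The transport field displaces particles by long distances, and only its gradient is small. Translation invariance ensures that only this gradient enters.

\paragraph{Step 2: Large fields.}
In a large volume the fluctuation is large somewhere, in every state. We evaluate $S$ and $\Xi$ on a field $\psi$ which is obtained by truncating $\varphi$ separately on each dyadic scale. This respects the local conservation of mass, which is what keeps $DX$ bounded. The errors are bounded by the energy of the large part of $\varphi$. The constant in that bound enters Gr\"onwall's inequality, so it must not contain any logarithm.

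\paragraph{Step 3: The exact ground state energy.}
It remains to show that the Hamiltonian controls the large fields, and that the constant $E$ found in Step~1 is close to the true ground state energy. The first claim follows by completing a square with a modified vector field. For the second we build a trial state on a torus of side $\ep{C\rho^c}$, where large fields can be excluded globally, and place copies of it side by side.

\paragraph{Comparison with earlier proofs.}
The correction of the energy by a term of order $\eps$, followed by Gr\"onwall's inequality, is the first step of~\cite{BS}. There the correction comes from Kato's generator and is controlled by the gap. Generators of the form $\mathcal T$ are used for counterdiabatic driving of a particle in~\cite{PJ}, and approximate transport maps for particle systems in~\cite{BFG}. The role of the Lipschitz bound and of commutators is familiar from the modulated energy method~\cite{Brenier,Serfaty}. The expansion of $\log\Psi^0$ in the density is due to Bogoliubov and Zubarev~\cite{BZ}, and the absence of infrared divergences in hydrodynamic variables was observed by Popov~\cite{Popov}; see~\cite{Benfatto,CG} for order by order constructions in other variables. We also borrow the heat flow version of the Bellman function method~\cite{PV}, an averaging argument related to hole filling~\cite{Widman}, and the localization of periodic states from~\cite{Robinson}.

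\subsection{Notation and the main estimates}

Functions on $\Lambda$ are identified with periodic functions, and Fourier multipliers with their symbols and convolution kernels. A tangent vector $u=(u_i)$ to configuration space is regarded as a function on the particles. It changes $\varphi$ by $-\dv(mu)$, and we put $\|u\|_m^2=\int|u|^2dm=h\sum|u_i|^2$. On configuration space we use $\Div=h\dv$ and $\grad=h^{-1}\nabla$. If $F(\varphi)$ has functional derivatives $F'(x)$ and $F''(x,x')$, then $\grad F$ is the field $\nabla F'$ evaluated at the particles, and
\begin{equation}\label{eq:Laplace}
\Div\grad F=\int(\Delta F'+h\tr F)\,dm,\qquad\tr F(x):=\nabla_x\cdot\nabla_{x'}F''(x,x')\big|_{x'=x}.
\end{equation}
From now on $R=U+\Div b-\|b\|_m^2$, which is $h$ times the quantity in~\eqref{eq:Rr}. The definition of $r$ is unchanged.

Our parameters are
\begin{equation*}
M=\rho^c,\qquad\ep{-M}\leq\gamma\leq\gamma_0,\qquad\delta=h^{0.45},\qquad h^{0.41}\leq\lambda\leq h^{0.4},\qquad\tau=h^{1/3}.
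\end{equation*}
Constants $C$, and those implied by $\lesssim$, depend only on $d$, the constants in Assumption~\ref{as:reg}, and $\min_s\widehat w_s(0)$. The letter $P$ denotes any quantity of the form $CM^C$. Only finitely many of these occur, and we fix $c$ so small that each is at most $\rho^{0.01}$ for large $\rho$. We write $o(1)$ for quantities that vanish as $\rho\to\infty$, uniformly in everything else. A quantity is \emph{negligible} if it is at most $\ep{CM-M^2}$. It is then much smaller than $h\gamma^2$.

Let $\partial=(\gamma,\nabla)$ and $\kappa=(k^2+\gamma^2)^{1/2}$, so that $\kappa^2=\partial^*\partial$. Let
\begin{equation}\label{eq:V}
B=(1-\Delta)^{-d-2},\qquad\eta=B\varphi,\qquad\caF=\int_\Lambda(|\eta|-\delta)_+^2,\qquad\caV=\caF+\gamma^2\|\kappa^{-1}\eta\|_2^2.
\end{equation}
The kernel of $B$ is bounded and positive, decays exponentially, and satisfies $|\nabla B|\lesssim B$. The function $\caF$ measures the large fields.

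\begin{prop}\label{prop:main}
There are $c,\gamma_0,\rho_0>0$ such that for $\rho\geq\rho_0$, $L\geq1$ and $\ep{-M}\leq\gamma\leq\gamma_0$ one can find $E_s$, $b_s$ and $X_s$ with $\|DX\|\lesssim1$ and
\begin{gather}
|R-E|+|\dot R-\partial_sE|+\|r\|_m^2+\gamma^2\|X\|_m^2+\gamma^2\|\partial_sX\|_m^2\lesssim\caV+h\gamma^2|\Lambda|,\label{eq:A}\\
\caV\lesssim\sfH-E+Ch\gamma^2|\Lambda|,\label{eq:B}\\
\inf\spec\sfH\leq E+Ch\varpi(\gamma)|\Lambda|.\label{eq:C}
\end{gather}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After division by $h$, these are Assumptions~\ref{as:transport}--\ref{as:trial} with $V=\caV/h$, $\mathfrak e=C\varpi(\gamma)|\Lambda|$ and $C_0\lesssim1$. Apply Theorem~\ref{thm:abstract} with $\gamma=\max(C\eps,\ep{-M})$.
\end{proof}

We turn to the proof of the proposition. Fix a smooth even function $0\leq\chi\leq1$ which equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. Let $K_0=M^{3/a}$, $n_*=\lceil M^2\rceil$, and let $K$ be the least power of two above $400n_*K_0$. Put $\widehat w^0=\chi(|k|/K_0)\widehat w$, and let $U^0$ be the corresponding energy. The regularized Bogoliubov dispersion and pair correlation are
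\begin{equation}\label{eq:omega}
\omega=\kappa\sqrt{\kappa^2+2\widehat w^0},\qquad\sigma=\frac{\widehat w^0}{\omega+\kappa^2}.
\end{equation}
They satisfy $\omega=\kappa^2(1+2\sigma)$ and $2\kappa^2\sigma(1+\sigma)=\widehat w^0$. By Assumption~\ref{as:pos}, $\omega$ is comparable to $\kappa\langle k\rangle$, and $|\partial_k^\mu\omega|\lesssim\kappa^{-|\mu|}\omega$.

Let $q\geq0$ be smooth, radial and supported in $\frac12\leq|k|\leq2$, with $\sum_{j\in\Z}q(2^{-j}k)^2=1$. Let $2^{j_0}\leq\gamma<2^{j_0+1}$. We put $q_j=q(2^{-j}k)$ for $j_0<j\leq\log_2K$, and define $q_{j_0}\geq0$ by $q_{j_0}^2=1-\sum_{j>j_0}q(2^{-j}k)^2$. Sums over $j$ run over these at most $P$ indices. The multiplier $\Pi=\sum_jq_j^2$ equals one for $|k|\leq K$. We write $\nu_j=(1+4^j)^{-d-2}$ for the size of $B$ on the support of $q_j$. A function is \emph{band-limited} if its frequencies are at most $10K$. By Bernstein's inequality, a derivative of such a function costs a factor $P$.

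A multiplier $A$ has \emph{order} $n$ if $|\partial_k^\mu A|\leq C_\mu\kappa^{n-|\mu|}\langle k\rangle^C$. It is \emph{smoothing} if $\langle k\rangle^C$ can be replaced by any negative power. Thus $\omega$ has order $1$ and $\sigma$ is smoothing of order $-1$, and the same holds for their $s$-derivatives. Rescaling each dyadic shell to unit size gives, for $A$ of order $0$,
\begin{equation}\label{eq:kernels}
\|\Pi A\|_{L^1}+\bigl\||x|\nabla(\Pi A)\bigr\|_{L^1}+\sup_{t\geq0}\|\Pi\ep{-t\omega}\|_{L^1}+\int_0^\infty\|\Pi\,\partial\ep{-t\omega}\|_{L^1}dt\leq P.
\end{equation}
For the last term one uses $\|q_j^2\partial\ep{-t\omega}\|_{L^1}\lesssim2^j\ep{-2^jt/C}$. If $A$ is smoothing of order $0$, then $\|q_jA\|_{L^1}\lesssim\nu_j^2$, and $A$ is bounded between any two $L^2$-Sobolev spaces with norm $\lesssim1$.

\subsection{The expansion for small fields}

A \emph{kernel} of degree $p\geq1$ is a translation invariant function $F(y_1,\dots,y_p)$ on $(\R^d)^p$ which is integrable when one variable is held fixed. The resulting $L^1$ norm does not depend on which one. We call the variables \emph{legs}. The kernel defines the functional
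\begin{equation*}
F(\psi)=\int_{\Lambda\times\R^{d(p-1)}}F(y)\,\psi(y_1)\cdots\psi(y_p)\,dy.
\end{equation*}
A \emph{polynomial} is a finite sum of such functionals, with symmetric kernels, and of a multiple of $|\Lambda|$. Its \emph{width} is the supremum of $|k_1|+\dots+|k_p|$ on the Fourier supports. All polynomials below have degree at most $P$ and width at most $K/20$. We define
\begin{gather*}
Q_0(F,G)=\int\nabla F'\cdot\nabla G',\qquad Q_1(F,G)=\int\psi\,\nabla F'\cdot\nabla G',\qquad Q=Q_0+Q_1,\\
TF=\int(1+\psi)\tr F,\qquad\Omega F=\langle\omega\psi,F'\rangle,\qquad\Gamma F=\gamma^2\langle(1+2\sigma)\psi,F'\rangle.
\end{gather*}
Before symmetrization, the kernels of $Q_1(F,G)$ and of $\int\psi\tr F$ are
\begin{equation}\label{eq:vertices}
pp'\,\nabla_zF(z,y)\cdot\nabla_zG(z,y')\quad\text{and}\quad p(p-1)\sum_{n\in L\Z^d}(\nabla_1\cdot\nabla_2F)(z,z+n,y).
\end{equation}
Those of $Q_0(F,G)$ and $\int\tr F$ are obtained by integrating out $z$. The operator $\Omega$ multiplies the Fourier transform of a kernel by $\sum_l\omega(k_l)$. We let $\Omega^{-1}$ be its inverse in degrees $p\geq2$, and zero in degrees $p\leq1$.

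For a kernel of degree $p$, and with $\partial_l$ acting on the leg $y_l$, we put
\begin{gather*}
\|F\|=\tau^{p-2}\sup_{t_1,\dots,t_p\geq0}\bigl\|\ep{-\sum_lt_l\omega(k_l)}F\bigr\|_{L^1},\\
\|F\|_\caS=\max_l\|\partial_lF\|+\max_{l\neq l'}\|(y_l-y_{l'})\otimes\partial_l\partial_{l'}F\|,\qquad\|F\|_\caX=\max_{l,l'}\|\partial_l\partial_{l'}F\|.
\end{gather*}
For polynomials we sum over the degrees. The supremum makes $\ep{-t\omega}$ a contraction on each leg, which avoids a factor $C^p$ at every step of the expansion.

Translation invariance will be used in the following form. For $F$ of degree $p$, the field $v=\nabla F'$ has the kernel $V(x,y_2,\dots,y_p)=p\nabla_1F$, and $\nabla_xV=-\sum_{l\geq2}\nabla_lV$. Hence, for any vector field~$X$,
\begin{equation}\label{eq:Lie}
\begin{split}
\mathsf L_Xv&:=X\cdot\nabla v-\nabla F''\dv((1+\psi)X)=-\nabla F''\dv X+\com_Xv,\\
\com_Xv(x)&:=\sum_{l\geq2}\int\bigl(X(y_l)-X(x)\bigr)\cdot\nabla_lV(x,y)\,\psi(y_2)\cdots\psi(y_p)\,dy.
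\end{split}
\end{equation}
Since $X(y_l)-X(x)=\int_0^1(y_l-x)\cdot\nabla X(x+t(y_l-x))\,dt$, this involves only $\nabla X$ and kernels that are controlled by $\|F\|_\caS$.

\begin{lemma}\label{lem:vertices}
We have $\|\Omega^{-1}F\|_\caX\leq P\|F\|_\caS$. For $*\in\{\caS,\caX\}$ and $i=1,2$,
\begin{gather*}
\|\Omega^{-1}Q_0(F,G)\|_*+\tau^{-1}\|\Omega^{-1}Q_1(F,G)\|_*\leq P\|F\|_\caS\|G\|_*,\\
\|h\Omega^{-1}TG\|_*\leq P\tau\|G\|_*,\qquad\|\Omega^{-1}(\partial_s^i\Omega)G\|_*\leq P\|G\|_*.
\end{gather*}
\end{lemma}

\begin{proof}
The powers of $\tau$ follow by counting degrees and from $h\tau^{-2}=\tau$, and we omit them. By~\eqref{eq:kernels}, a multiplier of order $0$ acting on one leg has norm at most $P$. Writing $\Omega^{-1}=\int_0^\infty\prod_l\ep{-t\omega(k_l)}dt$, we also get
\begin{equation}\label{eq:gain}
\|\partial_l\Omega^{-1}f\|\leq P\|f\|\qquad\text{for every leg }l.
\end{equation}
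The operations~\eqref{eq:vertices} are bounded by $P$ in $L^1$. For the second one this follows from the bound $\sum_{n\in L\Z^d}|g(z+n)|\lesssim K^d\|g\|_{L^1}$ for band-limited $g$. They commute with convolutions on all legs except $z$, and $\ep{-t\omega}$ on that leg costs $P$. Hence they are bounded for $\|\cdot\|$ as well.

\emph{The norm $\caS$.} Let $f$ be one of the kernels~\eqref{eq:vertices}, or its integral over $z$. We have just bounded $\|f\|$, and hence $\|\partial_l\Omega^{-1}f\|$. On the Fourier side $y_l-y_{l'}$ is a derivative. So $(y_l-y_{l'})\partial_l\partial_{l'}\Omega^{-1}f$ is, up to a phase in the first term, the sum of
\begin{equation*}
\bigl(\nabla\omega(k_l)-\nabla\omega(k_{l'})\bigr)(\partial_l\Omega^{-1})(\partial_{l'}\Omega^{-1})f\quad\text{and}\quad\Omega^{-1}(y_l-y_{l'})\partial_l\partial_{l'}f.
\end{equation*}
The first is bounded by~\eqref{eq:gain}. In the second we write $y_l-y_{l'}=(y_l-z)-(y_{l'}-z)$ before any integration over $z$. By symmetry it suffices to treat $y_l-z$, for a leg $y_l$ other than $z$. We have $(y_l-z)\partial_l\partial_{l'}f=\partial_{l'}[(y_l-z)\partial_lf]$, with an additional term $\partial_lf$ if $y_{l'}$ is the leg $z$. The outer derivative is absorbed by~\eqref{eq:gain}. In $(y_l-z)\partial_lf$, the factor that carries the leg $y_l$ appears as $(y_l-z)\partial_l\nabla_zF$, or the same with $G$, and this is controlled by the norm $\caS$.

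The multiplier $\Omega^{-1}\partial_s^i\Omega$ is bounded by~\eqref{eq:gain}, because $\partial_s^i\omega$ has order $1$. Its commutator with $y_l-y_{l'}$ is $\Omega^{-1}$ times a bounded multiplier, and this $\Omega^{-1}$ is absorbed by $\partial_l$.

\emph{The norm $\caX$.} By~\eqref{eq:gain}, $\|\Omega^{-1}f\|_\caX\leq P\max_l\|\partial_lf\|$. This proves the first claim. It also proves the claim for $TG$, whose kernel already contains two derivatives of $G$. For $f=Q(F,G)$, the component $\gamma$ of $\partial_l$ is placed on $\nabla_zG$. The gradient of the symmetric kernel of $f$ is, up to the degree, the symmetrized kernel of
\begin{equation}\label{eq:gradQ}
\nabla Q(F,G)'=\mathsf L_Xv+\mathsf L_vX,\qquad v=\nabla F',\quad X=\nabla G'.
\end{equation}
By its definition, $\mathsf L_vX$ has two derivatives on $G$ and one on $F$. By~\eqref{eq:Lie}, $\mathsf L_Xv$ contains $G$ only through $\nabla X$. The kernel of $\com_Xv$ is a sum of averages over $t\in[0,1]$ of
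\begin{equation*}
\bigl[(y_l-x)\nabla_lV\bigr](x,y)\ (\nabla_1^2G)(x+t(y_l-x),y').
\end{equation*}
Its $L^1$ norm factorizes when $y'$ is integrated first, and convolutions on legs other than $x$ and $y_l$ act on a single factor. The terms of~\eqref{eq:gradQ} that belong to $Q_0$ and to $Q_1$ are distinguished by their degree.
\end{proof}

Let $S_0=\frac12\langle\psi,\sigma\psi\rangle$ and $\Xi_0=\frac12\langle\psi,\xi\psi\rangle$, where $\xi=-\omega^{-1}\partial_s\sigma$ is smoothing of order $-2$. Let
\begin{equation*}
I(\psi)=\tfrac12\gamma^2\langle\psi,\kappa^{-2}w^0\psi\rangle\geq0.
\end{equation*}

\begin{prop}\label{prop:expansion}
There are real polynomials $S=S_0+\St$ and $\Xi=\Xi_0+\Xt$, without terms of degree $0$ or $1$, such that $\|\St\|_\caS+\|\Xt\|_\caX\leq P\tau$ and
\begin{align}
U^0+\langle\psi,\Delta S'\rangle+hTS-Q(S,S)&=E+c_1\textstyle\int\psi+I+\Gamma\St+\Rem,\label{eq:HJ}\\
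\partial_sS+Q(S,\Xi)-\tfrac12\langle\psi,\Delta\Xi'\rangle-\tfrac12hT\Xi&=c_2+c_3\textstyle\int\psi-\tfrac12\Gamma\Xi+\Rem.\label{eq:cont}
\end{align}
The remainders have negligible norm, $|c_1|\leq Ph$, and
\begin{equation}\label{eq:E}
E=h\sum_{k\in(2\pi/L)\Z^d}k^2\sigma(k)+O(P\tau h|\Lambda|).
\end{equation}
These bounds also hold for two $s$-derivatives of $\St$, $c_1$ and the error in~\eqref{eq:E}, and for one $s$-derivative of $\Xt$ and the remainders. The values of $S$ and $E$ at time $s$ depend on the path only through $w_s$.
\end{prop}

\begin{proof}
By~\eqref{eq:omega}, $U^0+\langle\psi,\Delta S_0'\rangle-Q_0(S_0,S_0)=I$, and $2Q_0(S_0,F)-\langle\psi,\Delta F'\rangle=(\Omega-\Gamma)F$ for every $F$. For $1\leq n\leq n_*$ we define
\begin{align*}
S_n&=\Omega^{-1}\Bigl(hTS_{n-1}-\sum_{i=1}^{n-1}Q_0(S_i,S_{n-i})-\sum_{i=0}^{n-1}Q_1(S_i,S_{n-1-i})\Bigr),\\
\Xi_n&=\Omega^{-1}\Bigl(hT\Xi_{n-1}-2\partial_sS_n-2\sum_{i=1}^{n}Q_0(S_i,\Xi_{n-i})-2\sum_{i=0}^{n-1}Q_1(S_i,\Xi_{n-1-i})\Bigr),
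\end{align*}
and we let $\St$ and $\Xt$ be the sums over $n$. The terms of degree at most one, which $\Omega^{-1}$ discards, arise only from $hT$. They define $E$ and the $c_i$. The remainders consist of $hTS_{n_*}$, $hT\Xi_{n_*}$ and the products that would contribute to orders above $n_*$.

By induction, $S_n$ and $\Xi_n$ have degree at most $n+2$, and widths at most $8nK_0$ and $(8n+4)K_0$. All widths, including those of the remainders, are therefore below $K/20$.

Let $a_n=\sum_{i\leq2}\|\partial_s^iS_n\|_\caS$. We have $a_0\leq P$ by~\eqref{eq:kernels}. Differentiating the equation for $\Omega S_n$ and using Lemma~\ref{lem:vertices} gives
\begin{equation*}
a_n\leq P\Bigl(\tau a_{n-1}+\sum_{i=1}^{n-1}a_ia_{n-i}+\tau\sum_{i=0}^{n-1}a_ia_{n-1-i}\Bigr).
\end{equation*}
So $\sum_{n\geq1}a_nt^n$ is majorized by the solution of $z=P(z^2+t\tau(a_0+z)+t\tau(a_0+z)^2)$ that vanishes at $t=0$. By the contraction principle, this solution is analytic and bounded by $1/(4P)$ for $|t|\tau\leq1/(CP^4)$. Hence $a_n\leq(P\tau)^n$ for $n\geq1$, with a larger $P$. The recursion for $\Xi_n$ is linear, and the same majorant gives $\|\Xi_n\|_\caX+\|\partial_s\Xi_n\|_\caX\leq P(P\tau)^n$. The remainders are thus at most $P\gamma^{-2}(P\tau)^{n_*}$, which is negligible. Finally $\int\tr S_0=\sum_kk^2\sigma(k)$. The other contributions to $E$ and $c_1$ come from terms of degree two and three, and are bounded by~\eqref{eq:vertices}.
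\end{proof}

We will use the following consequences of Young's inequality without further comment. If $\|\psi\|_\infty\leq\tau$, then on every $L^p$ the operators
\begin{equation}\label{eq:mapping}
\partial\St'',\quad\St''\partial^*,\quad\partial\partial\Xt'',\quad\partial\Xt''\partial^*\qquad\text{have norm at most }P\tau.
\end{equation}
First derivatives are bounded through $F'(\psi)=\int_0^1F''(t\psi)\psi\,dt$ and $\psi=\partial^*(\partial\kappa^{-2}\psi)$. For example, $\|\St'\|_2+\|\partial\Xt'\|_2\leq P\tau\|\kappa^{-1}\psi\|_2$. A third derivative costs a factor $P/\tau$. The remainders and their derivatives are negligible per unit volume.

\subsection{Truncation of large fields}

Let $e$ be the probability density proportional to $\langle x\rangle^{-d-1}$, let $e_j=2^{jd}e(2^j\cdot)$, and let $m_j=e_j*m=1+e_j\varphi$ be the density averaged at scale $2^{-j}$. We define
\begin{equation*}
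\chi_j=\chi(e_j\varphi),\qquad\theta_j=\chi_j\,\chi(q_j\varphi/\lambda)\,q_j\varphi,\qquad\zeta_j=q_j\varphi-\theta_j,
\end{equation*}
and
\begin{equation*}
\psi=\sum_jq_j\theta_j,\qquad\zeta=\sum_jq_j\zeta_j=\Pi\varphi-\psi.
\end{equation*}
Then $|\theta_j|\leq2\lambda$ and $\|\psi\|_\infty\leq P\lambda\leq\tau$ for every configuration. The derivative of the map $\varphi\mapsto\psi$ is the operator $\caK$ below, and we also need a cutoff $\caC$:
\begin{equation*}
\caK f=\sum_jq_j(\alpha_j\,q_jf+\beta_j\,e_jf),\qquad\caC f=\sum_jq_j(\chi_j\,q_jf).
\end{equation*}
Here $\alpha_j$ and $\beta_j$ are the derivatives of $\theta_j$ with respect to $q_j\varphi$ and $e_j\varphi$, so $|\alpha_j|\lesssim1$ and $|\beta_j|\lesssim\lambda$. Let $\chi_j'=\chi'(e_j\varphi)$ and
\begin{equation*}
G_j=\{m_j\leq3\},\qquad A_j'=\{m_j>2\},\qquad A_j=A_j'\cup\{|q_j\varphi|>\lambda\}.
\end{equation*}
The functions $\chi_j,\chi_j',\alpha_j,\beta_j$ vanish outside $G_j$. The functions $1-\chi_j,\chi_j',\beta_j$ vanish outside $A_j'$, and $\zeta_j$ and $1-\alpha_j$ vanish outside $A_j$.

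Write $\varphi=\varphi^<+\varphi^>$, where $B\varphi^<=\max(-\delta,\min(\eta,\delta))$. Then $\|B\varphi^>\|_2^2=\caF$, and $q_j\varphi^<$ and $e_j\varphi^<$ are bounded by $P\delta=o(\lambda)$. Chebyshev's inequality gives
\begin{equation}\label{eq:bad}
\int_{A_j'}(1+m_j)^2\leq P\caF,\qquad\int_{A_j}(1+m_j)^2\leq P\lambda^{-2}\caF.
\end{equation}
We call $f$ \emph{tame} if $f=f_1+f_2$ with $\|Bf_1\|_\infty\leq P\delta$ and $\|Bf_2\|_2^2\lesssim\caF$. We call a band-limited $g$ a \emph{defect} if $\|Bg\|_2^2\lesssim\caF$ and $\|g\|_1\leq P\caF/\lambda$. Because $P\delta/\lambda=o(1)$, the factors $P$ disappear when the two are paired. Indeed, if $A$ is smoothing of order $0$ and band-limited, then
\begin{equation}\label{eq:pair}
|\langle g,Af\rangle|\lesssim\caF,\qquad\sum_j\nu_j^2\|\one_{A_j}q_jf\|_2^2\lesssim\caF.
\end{equation}
If $f_j$ is supported in $A_j$ and $\sum\nu_j^2\|f_j\|_2^2\lesssim\caF$, then $\sum q_jf_j$ is a defect, by almost orthogonality and~\eqref{eq:bad}. Since $\varphi$ is tame and $|\zeta_j|\leq\one_{A_j}|q_j\varphi|$, we conclude that
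\begin{equation}\label{eq:psi}
\zeta\text{ is a defect},\qquad\psi\text{ is tame},\qquad\gamma^2\|\kappa^{-1}B\psi\|_2^2\lesssim\caV.
\end{equation}

Two elementary bounds convert estimates on functions into estimates on the particles. For any set $A$, and any band-limited $f$ with $\|f\|_\infty\leq P\lambda$,
\begin{equation}\label{eq:trace}
\|e_j*\one_A\|_m^2\leq\int_Am_j,\qquad\|f\|_m^2=\|f\|_2^2+\langle\eta,B^{-1}|f|^2\rangle\leq2\|f\|_2^2+\caF.
\end{equation}
In the second, the two parts of $\eta$ contribute at most $P\delta\|f\|_2^2$ and $P\lambda\caF^{1/2}\|f\|_2$. The next lemma holds for every configuration, no matter how strongly the particles cluster.

\begin{lemma}\label{lem:square}
For every tangent vector $u$,
\begin{equation*}
\|\one_{G_j}\,e_j*(m|u|)\|_2+\|\caC(mu)\|_2+\|\kappa^{-1}\caK\dv(mu)\|_2\lesssim\|u\|_m.
\end{equation*}
By duality, $\|\caC f\|_m\lesssim\|f\|_2$ and $\|\nabla\caK^*f\|_m\lesssim\|\kappa f\|_2$.
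\end{lemma}

\begin{proof}
The first bound follows from $(e_j*(m|u|))^2\leq m_j\,e_j*(m|u|^2)$. It covers the index $j_0$, and also the terms with $\beta_j$, since $P\lambda\leq1$. By almost orthogonality it remains to prove, for scalar $u$ and for $k_j=q_j$ or $k_j=2^{-j}\nabla q_j$, that
\begin{equation}\label{eq:sq}
\sum_{j>j_0}\|\one_{G_j}\,k_j*(mu)\|_2^2\lesssim\|u\|_m^2.
\end{equation}
Let $n_t=\ep{t\Delta}m$, $J_t=\ep{t\Delta}(mu)$ and $g(n)=n+\sqrt{1+n}$. The Hessian of $J^2/g(n)$ is
\begin{equation*}
\frac2g\Bigl(dJ-\frac{Jg'}g\,dn\Bigr)^2+\frac{|g''|J^2}{g^2}\,dn^2\ \gtrsim\ (1+n)^{-3/2}\,dJ^2.
\end{equation*}
Moreover $\int J_t^2/g(n_t)\leq\int\ep{t\Delta}(mu^2)=\|u\|_m^2$. Differentiating this integral in $t$ yields
\begin{equation*}
\int_0^\infty\!\!\int_\Lambda(1+n_t)^{-3/2}|\nabla J_t|^2\,dx\,dt\lesssim\|u\|_m^2.
\end{equation*}
For $4^{-j}\leq t\leq2\cdot4^{-j}$ we can write $k_j*(mu)=\tilde k*(2^{-j}\nabla J_t)$, where $\tilde k$ is a Schwartz kernel at scale $2^{-j}$ with uniform bounds. If $x\in G_j$, then $n_t(z)\lesssim m_j(z)\lesssim\langle2^j(x-z)\rangle^{d+1}$. By the Cauchy-Schwarz inequality,
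\begin{equation*}
|k_j*(mu)|^2\lesssim4^{-j}\,|\tilde k|*\bigl((1+n_t)^{-3/2}|\nabla J_t|^2\bigr)\qquad\text{on }G_j.
\end{equation*}
Integrating in $x$, averaging in $t$ and summing over $j$ gives~\eqref{eq:sq}.
\end{proof}

\subsection{The vector fields and the proof of~\eqref{eq:A}}

In this section and the next, $S$, $\Xi$ and their derivatives are evaluated at the truncated field $\psi$. We define
\begin{equation*}
v=\nabla S',\qquad X^\flat=\nabla\Xi',\qquad X=\caC X^\flat,\qquad b_i=v(x_i),\qquad X_i=X(x_i).
\end{equation*}
Any admissible $\lambda$ may be used. The field $X$ has frequencies at most $K/5$. We have $\|v\|_\infty+\|\partial X^\flat\|_\infty\leq P\lambda$, hence $2^j|q_jX^\flat|\leq P\lambda$. With $X^\sharp=X^\flat-X=\sum_jq_j((1-\chi_j)q_jX^\flat)$, this gives
\begin{equation}\label{eq:Xsharp}
\|\nabla X\|_\infty\leq P\lambda,\qquad|\nabla X^\sharp|+|\nabla^2X^\sharp|\leq P\lambda\sum_je_j*\one_{A_j'},\qquad\|\nabla X^\sharp\|_2\leq P\lambda\caF^{1/2}.
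\end{equation}

\paragraph{Size and Lipschitz constant of $X$.}
By Lemma~\ref{lem:square}, $\|X\|_m\lesssim\|X^\flat\|_2\lesssim\|\kappa^{-1}B\psi\|_2$, and likewise for $\partial_sX$. By~\eqref{eq:psi}, the last two terms of~\eqref{eq:A} are under control. When $\varphi$ is varied by $f$, the field $X$ varies by
\begin{equation}\label{eq:varX}
\caC\nabla\Xi''\caK f+\sum_jq_j\bigl(\chi_j'\,(e_jf)\,q_jX^\flat\bigr).
\end{equation}
Now $(DX)u$ is the sum of $u\cdot\nabla X$ and of~\eqref{eq:varX} with $f=-\dv(mu)$. The operator $\nabla\Xi''\kappa$ has norm $\lesssim1$ on $L^2$, so the first term of~\eqref{eq:varX} is $O(\|u\|_m)$ by Lemma~\ref{lem:square}. The other terms are at most $P\lambda\|u\|_m$, by~\eqref{eq:Xsharp} and by the first bound of that lemma and its dual. Hence $\|DX\|\lesssim1$.

\paragraph{Derivatives along the flow.}
For a function $f(x)$ that depends on $s$ and on the configuration, we let the point $x$ move with the particles:
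\begin{equation*}
\dot f=\partial_sf+X(x)\cdot\nabla_xf+\sum_iX_i\cdot\nabla_{x_i}f,\qquad f^\circ=\dot f+f\dv X.
\end{equation*}
Then $(\int f\,dm)^{\textstyle\cdot}=\int\dot f\,dm$ and $\langle f,g\rangle^{\textstyle\cdot}=\langle f^\circ,g\rangle+\langle f,\dot g\rangle$. For a fixed kernel $k$, put
\begin{equation*}
\com(k,f)(x)=\int_{\R^d}\bigl(X(x)-X(z)\bigr)\cdot\nabla k(x-z)\,f(z)\,dz.
\end{equation*}
We then have
\begin{equation}\label{eq:rules}
(k*f)^{\textstyle\cdot}=k*f^\circ+\com(k,f),\qquad(k*\varphi)^{\textstyle\cdot}=\com(k,m)=-k*\dv X+\com(k,\varphi).
\end{equation}
The computation that led to~\eqref{eq:Lie} gives the Leibniz rule
\begin{equation}\label{eq:Leibniz}
\dot v=\partial_sv+\nabla S''\psi^\circ+\com_Xv.
\end{equation}
It applies equally to $\St$, and to the multilinear forms in which the legs carry different functions.

\begin{lemma}\label{lem:dot}
The function $\dv X$ is tame, $\zeta^\circ$ is a defect, and $\|\psi^\circ\|_\infty\leq P\lambda$. At frequencies below $K/2$ we have $\psi^\circ=-\dv X-\zeta^\circ$.
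\end{lemma}

\begin{proof}
We have $\dv X=\Delta\xi\psi+\Delta\Xt'-\dv X^\sharp$, and $|\Delta\Xt'|\leq P\tau\lambda\leq\delta$. So $\dv X$ is tame by~\eqref{eq:psi} and~\eqref{eq:Xsharp}. By~\eqref{eq:rules},
\begin{equation}\label{eq:Ydot}
|(q_j\varphi)^{\textstyle\cdot}|+|(e_j\varphi)^{\textstyle\cdot}|\leq P\lambda m_j,
\end{equation}
which is at most $P\lambda$ on $G_j$. Hence $|\dot\theta_j|\leq P\lambda$, and~\eqref{eq:rules} gives the bound on $\psi^\circ$.

Next, $\dot\zeta_j=(1-\alpha_j)(q_j\varphi)^{\textstyle\cdot}-\beta_j(e_j\varphi)^{\textstyle\cdot}$. Writing $\varphi=B^{-1}\eta$ and integrating by parts gives $|\com(q_j,\varphi)|\leq P\lambda\,e_j*|\eta|$. Therefore
\begin{equation*}
|\dot\zeta_j|\lesssim\one_{A_j}\bigl(|q_j\dv X|+\delta+P\lambda\,e_j*|B\varphi^>|\bigr),
\end{equation*}
and $\sum q_j\dot\zeta_j$ is a defect by~\eqref{eq:bad} and~\eqref{eq:pair}. By~\eqref{eq:rules}, it differs from $\zeta^\circ$ by a function whose $L^p$ norm is at most $P\lambda\sum\|\zeta_j\|_p$ for $p=1,2$. Finally, $(\Pi\varphi)^\circ=\dv(X\Pi\varphi)-\Pi\dv(mX)$. This equals $-\dv X$ below $K/2$, because $X$ has frequencies at most $K/5$.
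\end{proof}

\paragraph{Self-interaction terms.}
The fields $v$ and $X$ depend on the position of the particle at which they are evaluated. This produces the term with $h$ in
\begin{equation}\label{eq:Div}
\Div b=\int(\dv v+h\tr S)\,dm+h\caJ_S,\qquad\Div X=\int(\dv X+h\tr\Xi)\,dm+h\caJ_\Xi.
\end{equation}
To obtain it, take $f=\nabla_x\delta_x$ in $\nabla S''\caK f$ or in~\eqref{eq:varX}, evaluate at $x$, contract the vector indices and integrate against $m(dx)$. Replacing $\caK$ and $\caC$ by $\Pi$ and dropping the terms with $\chi_j'$ gives the traces. We have collected the rest in $\caJ_S$ and $\caJ_\Xi$.

\begin{lemma}\label{lem:self}
We have $|\caJ_S|+|\dot\caJ_S|\leq P\lambda^{-2}\caF$ and $\|\grad\caJ_\Xi\|_m\leq P\lambda^{-2}\caF^{1/2}$.
\end{lemma}

\begin{proof}
Insert the dyadic sums that define $\Pi$, $\caC$ and $\caK$. Each of $\caJ_S,\caJ_\Xi$ becomes a sum of at most $P$ terms
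\begin{equation*}
\caJ=\int m(dx)\iint k(x-z)\,k'(x-z')\,g(z)\,g'(z')\,W(z,z')\,dz\,dz'
\end{equation*}
with the following properties, for some indices $j,l$. First, $|k|+\langle x\rangle|\nabla k|\leq Pe_j$. Second, $g$ is a bounded function of $(q_j\varphi,e_j\varphi)$, whose gradient in these variables is $O(1/\lambda)$ and vanishes outside $A_j\cap G_j$. The same holds for $k',g'$ with the index $l$. Third, after exchanging the roles of $z$ and $z'$ if necessary, $g$ is one of $1-\alpha_j$, $\beta_j$, $1-\chi_j$, $\chi_j'$, and so vanishes outside $A_j$.

The factor $W$ is the integral kernel of $q_i\nabla F''\,2^{i'}q_{i'}$, where $F$ is $S$ or $\Xi$ and $\{i,i'\}=\{j,l\}$. The power $2^{i'}$ comes from the gradient of $\delta_x$. For the terms with $\chi_j'$, it is $W=2^jq_jX^\flat(z)$. In all cases $|W|\leq P$ by~\eqref{eq:mapping}. If $\psi$ is varied by $f$, then $W$ varies by at most $(k_W*|f|)(z)$ with $\|k_W\|_{L^1}\leq P$. To see this, estimate the leg attached to $z'$ in the supremum norm.

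Integrating over $z'$ and $x$ gives $|\caJ|\leq P\int_{A_j}m_j$, and~\eqref{eq:bad} applies. To compute $\dot\caJ$ for $F=S$, we let $x$, $z$ and $z'$ move with $X$. The derivative of $k(x-z)$ is at most $Pe_j(x-z)$, and similarly for $k'$. By~\eqref{eq:Ydot}, $|\dot g|\leq P\one_{A_j}$ and $|\dot g'|\leq P$. The Leibniz rule~\eqref{eq:Leibniz}, with a translate of $q_{i'}$ on one leg, gives $|\dot W|\leq P$. So $\dot\caJ$ obeys the same bound.

Now differentiate $\caJ$ in a direction $u$. The motion of $x$ contributes at most $P\|u\|_m\|e_j*\one_{A_j}\|_m$. The variation of $g$ contributes at most $P\lambda^{-1}\int_{A_j\cap G_j}e_j*(m|u|)$, and that of $g'$ the same with the index $l$. The variation of $W$ contributes at most $P\|\one_{A_j}m_j\|_2\|\caK\dv(mu)\|_2$. Each of these is at most $P\lambda^{-2}\caF^{1/2}\|u\|_m$ by~\eqref{eq:bad}, \eqref{eq:trace} and Lemma~\ref{lem:square}.
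\end{proof}

Since $Ph\lambda^{-2}=o(1)$, these terms will be harmless.

\paragraph{The local energy $R$.}
The function $\dv v-|v|^2+h\tr S$ has frequencies below $K$, so in its integral we may replace $m$ by $1+\psi+\zeta$. Also $U^0(\varphi)=U^0(\psi+\zeta)$ and $\int\psi=-\int\zeta$. From~\eqref{eq:HJ} and~\eqref{eq:Div} we get
\begin{equation}\label{eq:R}
R-E=I+\tfrac12\langle\zeta,w^0\zeta\rangle+\langle\zeta,A\psi\rangle+\Bigl[\langle\zeta,F\rangle+h\caJ_S+\Gamma\St+\Rem+(U-U^0)(\varphi)\Bigr].
\end{equation}
Here $A=w^0+\sigma\Delta$ is smoothing of order $0$, and $F=\Delta\St'-|v|^2+h\tr S-c_1$. We estimate the terms and their derivatives in turn.

By~\eqref{eq:Leibniz} and Lemma~\ref{lem:dot}, $|F|+|\dot F|\leq P(\tau\lambda+\lambda^2+h)\leq\delta$. For $\tr S$ we use the Leibniz rule with $\nabla_x\Pi(\cdot-x)$ on one leg. Since $\zeta$ and $\zeta^\circ$ are defects, $\langle\zeta,F\rangle$ and its derivative are $o(1)\caF$. The same is true of $h\caJ_S$ by Lemma~\ref{lem:self}. Next,
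\begin{equation*}
\langle\zeta,A\psi\rangle^{\textstyle\cdot}=\langle\zeta^\circ,A\psi\rangle+\bigl\langle\zeta,\ (\partial_sA)\psi-A(\dv X+\zeta^\circ)+\com(A,\psi)\bigr\rangle,
\end{equation*}
and $|\com(A,\psi)|\leq P\lambda^2\leq\delta$ by~\eqref{eq:kernels}. So $\langle\zeta,A\psi\rangle$ and its derivative are $O(\caF)$ by~\eqref{eq:pair}. The term $\langle\zeta,w^0\zeta\rangle$ is treated in the same way, using $\|\com(w^0,\zeta)\|_2\leq P\lambda\|\zeta\|_2$.

For the infrared terms, \eqref{eq:mapping} and~\eqref{eq:psi} give
\begin{equation*}
I+|\partial_sI|\lesssim\caV,\qquad|\Gamma\St|+|\partial_s(\Gamma\St)|\leq P\tau\caV,\qquad\|\kappa(I+\Gamma\St)'\|_2\lesssim\gamma\caV^{1/2}.
\end{equation*}
Their derivative in the direction $X$ is $-\langle(I+\Gamma\St)',\caK\dv(mX)\rangle$. By Lemma~\ref{lem:square} this is $O(\gamma\caV^{1/2}\|X\|_m)=O(\caV)$.

Finally, $w-w^0$ has negligible norm between any two fixed Sobolev spaces, $\|X\|_\infty\leq\gamma^{-1}$, and $\|Bm\|_2^2\lesssim|\Lambda|+\caF$. Hence $\Rem$, $U-U^0$ and their derivatives are bounded by a negligible multiple of $|\Lambda|+\caF$. This proves~\eqref{eq:A} for $R$ and $\dot R$. It also shows that
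\begin{equation}\label{eq:bracket}
\text{the bracket in~\eqref{eq:R} is bounded in modulus by }o(1)\caV+h\gamma^2|\Lambda|.
\end{equation}

\paragraph{The residual $r$.}
Let $J_m=mv+\frac12\nabla m$ and $J_\psi=(1+\psi)v+\frac12\nabla\psi$. By~\eqref{eq:Rr}, \eqref{eq:varX} and~\eqref{eq:Div}, $r$ is the restriction to the particles of
\begin{multline*}
\dot v+\sum_{i=1}^dv_i\nabla X_i-\tfrac12\nabla\dv X+\sum_j\nabla e_j*\bigl(\chi_j'\,q_jX^\flat\cdot q_jJ_m\bigr)-\nabla\caK^*\Xi''\dv\caC J_m\\
-\tfrac h2\grad\Bigl(\int\tr\Xi\,dm+\caJ_\Xi\Bigr),
\end{multline*}
where $i$ now labels vector components. By~\eqref{eq:gradQ}, the gradient of the functional derivative of the left hand side of~\eqref{eq:cont} is
\begin{equation*}
r^\flat=\partial_sv+\mathsf L_{X^\flat}v+\sum_{i=1}^dv_i\nabla X^\flat_i-\tfrac12\nabla\dv X^\flat-\nabla\Xi''\dv J_\psi-\tfrac h2\nabla(T\Xi)'.
\end{equation*}
The right hand side of~\eqref{eq:cont} shows that, up to a negligible term,
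\begin{equation*}
r^\flat=-\tfrac12\gamma^2\nabla\bigl((1+2\sigma)\Xi'+\Xi''(1+2\sigma)\psi\bigr).
\end{equation*}
Since $\gamma(1+2\sigma)$ has order $0$, this function is bounded by $P\lambda$ and has $L^2$ norm $O(\gamma\|\kappa^{-1}B\psi\|_2)$. By~\eqref{eq:trace}, $\|r^\flat\|_m^2\lesssim\caV+h\gamma^2|\Lambda|$. It remains to prove $\|r-r^\flat\|_m^2\lesssim\caF$. The difference has five parts.

(a) By~\eqref{eq:Lie}, \eqref{eq:Leibniz} and Lemma~\ref{lem:dot},
\begin{equation*}
\dot v-\partial_sv-\mathsf L_{X^\flat}v=-\mathsf L_{X^\sharp}v-\nabla S''\zeta^\circ.
\end{equation*}
The left hand side is band-limited and bounded by $P\lambda$. The right hand side has $L^2$ norm $\lesssim P\|\nabla X^\sharp\|_2+\|B\zeta^\circ\|_2\lesssim\caF^{1/2}$. We conclude by~\eqref{eq:trace}.

(b) The terms $\sum_iv_i\nabla X^\sharp_i$ and $\nabla\dv X^\sharp$, and the sum containing $\chi_j'$, are bounded pointwise by $P\lambda\sum_je_j*\one_{A_j'}$. For the last one we use $|q_jJ_m|\leq Pm_j\leq P$ on $G_j$. Their squared norms are at most $P\lambda^2\caF$ by~\eqref{eq:bad} and~\eqref{eq:trace}.

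(c) Consider $\nabla\caK^*\Xi''\dv(\caC J_m-J_\psi)$. At the frequencies that $\Xi''$ sees,
\begin{equation*}
\caC J_m-J_\psi=\zeta v+\tfrac12\nabla\zeta-\sum_jq_j\bigl((1-\chi_j)\,q_jJ_m\bigr).
\end{equation*}
Since $q_jJ_m=\frac12\nabla q_j\varphi^>+O(P\lambda(1+m_j))$, the right hand side has norm $O(\caF^{1/2})$ in $H^{-2d-5}$, by~\eqref{eq:bad} and~\eqref{eq:psi}. The operator $\kappa\Xi''\dv$ maps this space to $L^2$ with norm $\lesssim1$, and Lemma~\ref{lem:square} applies.

(d) Consider $\nabla(\Pi-\caK^*)g$ with $g=\Xi''\dv J_\psi$. It equals
\begin{equation*}
\sum_j\nabla q_j\bigl((1-\alpha_j)\,q_jg\bigr)-\sum_j\nabla e_j*(\beta_j\,q_jg).
\end{equation*}
As $\|\partial g\|_\infty\leq P\lambda$, the second sum is bounded as in (b), and the first is band-limited and bounded by $P\lambda$. We have $\partial g=\partial\xi\Delta(\sigma+\frac12)\psi+O(P\tau\lambda)$, and $\psi$ is tame. Hence $g=g_1+g_2$ with $\|\partial g_1\|_\infty\leq P\delta$ and $\|\kappa g_2\|_2^2\lesssim\caF$. The squared $L^2$ norm of the first sum is therefore
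\begin{equation*}
\lesssim\sum_j4^j\|\one_{A_j}q_jg\|_2^2\lesssim\caF+P\delta^2\lambda^{-2}\caF\lesssim\caF,
\end{equation*}
and~\eqref{eq:trace} applies.

(e) Among the terms with a factor $h$, the gradient of $\caJ_\Xi$ is covered by Lemma~\ref{lem:self}. Let $\mathsf t$ be the derivative of the map $\psi\mapsto\tr\Xi$, an operator of norm at most $P$ on every $L^p$. Then
\begin{equation*}
\grad\int\tr\Xi\,dm-\nabla(T\Xi)'=\nabla\caK^*\mathsf t^*\zeta-\nabla(\Pi-\caK^*)\mathsf t^*(1+\psi).
\end{equation*}
The first term has norm at most $P\caF^{1/2}$. The second is bounded by $P\sum_je_j*\one_{A_j}$, so it has norm at most $P\lambda^{-1}\caF^{1/2}$. The factor $h$ absorbs both prefactors.

This completes the proof of~\eqref{eq:A}.

\subsection{Coercivity: the proof of~\eqref{eq:B}}

Fix a normalized state $\Psi$. Let $D=h\sum_i\|(\nabla_i+b_i)\Psi\|^2$ and
\begin{equation*}
\caP=I(\psi)+\tfrac12\langle\zeta,w^0\zeta\rangle\geq0.
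\end{equation*}
Both depend on $\lambda$, whereas $\caV$ and $E$ do not.

\paragraph{Choice of the threshold.}
The only term in~\eqref{eq:R} that is neither positive nor small is $\langle\zeta,A\psi\rangle$. Only three neighbouring shells of $\psi$ contribute to $q_jA\psi$, so $\|q_jA\psi\|_\infty\lesssim\lambda\nu_j^2$, without a factor $P$. Hence, by~\eqref{eq:bad},
\begin{equation*}
|\langle\zeta,A\psi\rangle|\lesssim\lambda\sum_j\nu_j^2\|\zeta_j\|_1\leq\lambda\sum_j\nu_j^2\int_{\{|q_j\varphi|>\lambda\}}|q_j\varphi|+P\lambda^2\caF.
\end{equation*}
Summed over all powers of two $\lambda\in[h^{0.41},h^{0.4}]$, the right hand side is $\lesssim\sum_j\nu_j^2\|q_j\varphi^>\|_2^2+\caF\lesssim\caF$. The number of these values tends to infinity with $\rho$. For one of them, which may depend on $\Psi$, the expectation of $|\langle\zeta,A\psi\rangle|$ is therefore $o(1)\langle\caF\rangle_\Psi$. With this $\lambda$, \eqref{eq:square}, \eqref{eq:R} and~\eqref{eq:bracket} give
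\begin{equation*}
D+\langle\caP\rangle_\Psi\leq\langle\sfH-E\rangle_\Psi+o(1)\langle\caV\rangle_\Psi+h\gamma^2|\Lambda|.
\end{equation*}
So~\eqref{eq:B} follows from the next lemma.

\begin{lemma}
For every admissible $\lambda$ we have $\langle\caV\rangle_\Psi\lesssim D+\langle\caP\rangle_\Psi+h\gamma^2|\Lambda|$.
\end{lemma}

\begin{proof}
Let $p=\lceil2M\rceil$ and
\begin{equation*}
g(y)=\frac y{1+y^2}\,\frac{\gamma^2+(y/\delta)^{2p}}{1+(y/\delta)^{2p}},\qquad\caG=\int_\Lambda\eta\,g(\eta).
\end{equation*}
Distinguishing $|y|\leq\delta/2$ from $|y|>\delta/2$, and using $(2p+1)4^{-p}\leq\gamma^2$, one checks that
\begin{equation}\label{eq:g}
|g|\leq1,\qquad g^2\leq yg,\qquad\delta|g|\lesssim yg+\gamma^2\delta^2,\qquad(1+|y|)|g'|\lesssim P\delta^{-2}yg+\gamma^2.
\end{equation}

We first compare $\caV$ with $\caG+\caP$. There is a fixed ball around $k=0$ on which $\widehat w^0\gtrsim1$. Choose an integrable kernel $k_*\gtrsim e$ with Fourier support in this ball, for instance $e*|f|^2$ with $\widehat f$ smooth and of small support. Then
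\begin{equation*}
0\leq1+\eta=Bm\lesssim k_**(1+\psi+\zeta)\lesssim1+|k_**\zeta|.
\end{equation*}
So there is $C_1$ with $\int_{\{|\eta|>C_1\}}\eta^2\lesssim\caP$. For $|y|\leq C_1$ we have $(|y|-\delta)_+^2+\gamma^2y^2\lesssim yg(y)$. It follows that $\caF+\gamma^2\|\eta\|_2^2\lesssim\caG+\caP$. The part of $\gamma^2\|\kappa^{-1}\eta\|_2^2$ with frequencies in the ball is $O(\caP)$, since $\varphi=\psi+\zeta$ there. Outside the ball $\kappa\gtrsim1$. Thus
\begin{equation}\label{eq:VGP}
\caV\lesssim\caG+\caP,\qquad\gamma^4\|\kappa^{-2}\eta\|_2^2\lesssim\caP+\gamma^2\caG.
\end{equation}

Next we bound $\caG$ by the kinetic energy. Comparing~\eqref{eq:square} for $b$ and for $b-tZ$ gives
\begin{equation}\label{eq:Hardy}
D\geq\Bigl\langle2t\int v\cdot Z\,dm-t\Div Z-t^2\|Z\|_m^2\Bigr\rangle_\Psi
\end{equation}
for every vector field $Z$. We take $Z=\nabla\omega^{-1}B\,g(\eta)$, and abbreviate $g(\eta)$ by $g$. Let $n=2d+4$. By the Mikhlin multiplier theorem, transferred to the torus, $\|Z\|_{W^{n,q}}\lesssim\|g\|_q$ for $q=2,4$. Summing over dyadic shells gives $\|Z\|_{W^{n,1}}\leq P\|g\|_1$. Splitting $\varphi=\varphi^<+\varphi^>$ and using~\eqref{eq:g}, we find
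\begin{gather*}
\|Z\|_m^2\lesssim\|g\|_2^2+\caF^{1/2}\|g\|_4^2\lesssim\caG+\caF,\\
\Bigl|\int(\nabla\St'+\varphi v)\cdot Z\Bigr|\leq P\tau\lambda\|g\|_1+P\lambda\caF^{1/2}\|g\|_2\leq o(1)(\caG+\caF)+h\gamma^2|\Lambda|.
\end{gather*}
The periodized kernel of $\nabla\omega^{-1}B$ is bounded, and $|\nabla B|*m\lesssim1+\eta$. The self-interaction in $\Div Z$ therefore satisfies
\begin{equation*}
\Bigl|\Div Z-\int\dv Z\,dm\Bigr|\lesssim h\int(1+\eta)|g'(\eta)|\lesssim o(1)\caG+h\gamma^2|\Lambda|.
\end{equation*}
Since $v=\nabla\sigma(\varphi-\zeta)+\nabla\St'$, what remains of $2\int v\cdot Z\,dm-\Div Z$ is
\begin{equation*}
\bigl\langle\nabla(1+2\sigma)\varphi-2\nabla\sigma\zeta,\ Z\bigr\rangle=\caG-\gamma^2\langle\kappa^{-2}\eta,g\rangle-2\langle\nabla\sigma\zeta,Z\rangle\geq\tfrac12\caG-C\caP.
\end{equation*}
In the last step we used $2k^2\sigma^2\leq\widehat w^0$ and~\eqref{eq:VGP}, and chose $\gamma_0$ small. We insert these bounds in~\eqref{eq:Hardy} with a small constant $t$, and use $\caF\lesssim\caG+\caP$. This gives $\langle\caG\rangle_\Psi\lesssim D+\langle\caP\rangle_\Psi+h\gamma^2|\Lambda|$, and~\eqref{eq:VGP} concludes the proof.
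\end{proof}

\subsection{A trial state: the proof of~\eqref{eq:C}}

\paragraph{Reduction to a smaller torus.}
If $L\leq\ep{12M}$, let $\ell=L$. Otherwise choose $\ell\in[\ep{6M},2\ep{6M}]$ such that $N'=\rho\ell^d$ is an integer. Let $\sfH'$ be the analogue of $\sfH$ on the torus $\Lambda'$ of side $\ell$, at the same density. We claim that
\begin{equation}\label{eq:glue}
|\Lambda|^{-1}\inf\spec\sfH\leq|\Lambda'|^{-1}\inf\spec\sfH'+Ch\gamma^2.
\end{equation}
Let $\ell<L$, and let $\Phi$ be the ground state of $\sfH'$, which is translation invariant. Comparison with the constant function gives $\langle U\rangle_\Phi\lesssim|\Lambda'|$. Since $U\gtrsim\|k_**\varphi\|_2^2$, the mass that $m$ gives to any unit cube has a bounded second moment.

Choose $u$ supported in $[0,\ell+\sqrt\ell]^d$, with $|\nabla u|\lesssim\ell^{-1/2}$ and $\sum_{n\in\ell\Z^d}u(\cdot+n)^2=1$. The function $\Phi\prod_iu(x_i)$ on $\R^{dN'}$ is normalized, and its positions modulo $\ell$ have the law $\Phi^2$. Its kinetic energy exceeds that of $\Phi$ by $O(N'/\ell)$, because the cross terms cancel. We place $\lfloor L/(\ell+\sqrt\ell)\rfloor^d$ disjoint translates of it in $\Lambda$, and put the remaining $O(\ell^{-1/2}N)$ particles in the constant orbital. The product need not be symmetrized, since the unrestricted ground state is bosonic.

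The interaction energy of this state differs from the sum of the periodic ones through three kinds of pairs: those with a point outside the boxes or within $2\sqrt\ell$ of their boundaries, those at distance above $\sqrt\ell$, and those containing one of the remaining particles. By the moment bound and the decay of $w$, they contribute $O(\ell^{-1/2}|\Lambda|)$ to $U$. As $\ell^{-1/2}\leq h\gamma^2$, this proves~\eqref{eq:glue}.

From now on we work on $\Lambda'$. We keep the kernels of $S$, and evaluate them on the untruncated $\ell$-periodic field $\varphi$. Among the operations~\eqref{eq:vertices}, only the trace depends on the period. Its terms with $n\neq0$ are bounded by $P\|S\|_\caS/\ell$, thanks to the first moment in the norm $\caS$. When $\ell<L$, they change~\eqref{eq:HJ} by at most $h\gamma^2$ per unit volume. Let $b=\grad S$. By~\eqref{eq:Laplace} and~\eqref{eq:HJ}, whenever $\|\Pi\varphi\|_\infty\leq\tau$,
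\begin{equation}\label{eq:Rup}
R\leq\frac{|\Lambda'|}{|\Lambda|}E+C\caI+Ch\gamma^2|\Lambda'|,\qquad\caI:=\gamma^2\|\kappa^{-1}B\Pi\varphi\|_2^2.
\end{equation}

\paragraph{The generator.}
Let $d\pi=\ep{-2S/h}dx$ and $\caL F=2\int\nabla S'\cdot\nabla F'\,dm-\Div\grad F$. Then
\begin{equation}\label{eq:ibp}
\int G\,\caL F\,d\pi=\int\nabla G\cdot\nabla F\,d\pi.
\end{equation}
With $\omega^0=k^2(1+2\sigma)=k^2\kappa^{-2}\omega$, we have
\begin{equation}\label{eq:gen}
\caL F=\langle\omega^0\varphi,F'\rangle+2\caN(\nabla F')-h\int\tr F\,dm,\qquad\caN(Z):=\int(\nabla\St'+\varphi\nabla S')\cdot Z.
\end{equation}
If $Z$ has frequencies below $2K$, then $\caN(Z)$ depends only on $\bar\varphi=\chi(|k|/3K)\varphi$. If moreover $\|\bar\varphi\|_\infty\leq\tau$, then for conjugate exponents $q,q'$,
\begin{equation}\label{eq:stress}
|\caN(Z)|\leq P\tau\,\|\partial\kappa^{-2}\bar\varphi\|_q\,\|\nabla Z\|_{q'}.
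\end{equation}
For $\int\nabla\St'\cdot Z=-\int\St'\dv Z$ this is~\eqref{eq:mapping}. For the other term we use that $\sum_l\nabla_lF=0$ for every kernel $F$, so that
\begin{equation*}
\int\bar\varphi\,\nabla F'\cdot Z=\sum_{l\geq2}\int\nabla_lF(y)\cdot\bigl(Z(y_l)-Z(y_1)\bigr)\,\bar\varphi(y_1)\cdots\bar\varphi(y_p)\,dy.
\end{equation*}
Write $\bar\varphi=\partial^*(\partial\kappa^{-2}\bar\varphi)$ on the first leg and integrate by parts. The resulting terms contain $\nabla Z$, multiplied by $\nabla_lF$ or by $(y_l-y_1)\partial_1\nabla_lF$. H\"older's inequality gives~\eqref{eq:stress}.

\paragraph{Large fields are improbable.}
Let $\tilde q_j=q(2^{-j}k)$ for $j\in\Z$. On the support of $\tilde q_j$, the symbol $\omega^0$ is comparable to
\begin{equation*}
\omega_j=\frac{4^j(1+2^j)}{2^j+\gamma},
\end{equation*}
and $|\partial_k^\mu\omega^0|\lesssim2^{-j|\mu|}\omega_j$. For a small constant $c'>0$, and for $t\geq0$ and $x\in\Lambda'$, define
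\begin{equation*}
z=z_{j,t,x}=\delta^{-1}\ep{c'\omega_jt}\bigl(\tilde q_j\ep{-t\omega^0}\eta\bigr)(x)=\langle f,\varphi\rangle.
\end{equation*}
Rescaling the shell shows that $\|\nabla^if\|_1+2^{-jd}\|\nabla^if\|_\infty\lesssim2^{ij}\nu_j\delta^{-1}\ep{-c'\omega_jt}$. The shells with $2^j<1/\ell$ are empty. For $2^j>\ep{CM}$ we have $|\tilde q_j\eta|\leq\delta$ for every configuration, because $m$ has total mass $\ell^d$. Summing over the remaining $O(M)$ shells, we put
\begin{equation*}
Y=\sum_j\int_0^\infty\!\!\int_{\Lambda'}z_{j,t,x}^p\,dx\,dt,\qquad p=2\lceil M^2\rceil.
\end{equation*}
Let $\vartheta=h^{0.03}\ep{-c'\omega_jt}$. For independent uniformly distributed particles, $z=h\sum_if(x_i)$ is a centred sum with variance $h\|f\|_2^2$ and summands bounded by $h\|f\|_\infty$. Bernstein's inequality for such sums bounds its $p$-th moment by $\vartheta^p$. Hence the open set $\{Y<1\}$ is not empty.

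Suppose that $Y\leq1$. The derivatives of $z$ in $t$ and $x$ are at most $\ep{CM}$. If $|z|>2$ somewhere, then $Y\geq(3/2)^p\ep{-CM}>1$. So $|z|\leq2$, and the part of $\varphi$ with frequencies below $C(2^j+K)$ is bounded by $P\delta/\nu_j$. In particular $\|\bar\varphi\|_\infty+\|\Pi\varphi\|_\infty\leq P\delta$. It follows that
\begin{equation}\label{eq:drift}
2|\caN(\nabla f)|\leq\vartheta\,\omega_j,\qquad ph\|\nabla f\|_m^2\leq\vartheta^2\omega_j.
\end{equation}
Indeed, if $2^j\geq\gamma$, then $|\caN(\nabla f)|\leq P\tau\delta\nu_j^{-1}\|\nabla f\|_1$ directly, and $\omega_j\gtrsim2^j$. If $2^j<\gamma$, then~\eqref{eq:stress} with $q=\infty$ gives $|\caN(\nabla f)|\leq P\tau\delta\gamma^{-1}\|\nabla^2f\|_1$, and $\omega_j\gtrsim4^j/\gamma$. The second bound follows from $\|\nabla f\|_m^2\lesssim\nu_j^{-1}\|\nabla f\|_2^2$, $\omega_j\geq4^j$ and $h\delta^{-2}=h^{0.1}$.

Since $\langle\omega^0\varphi,f\rangle=c'\omega_jz-\partial_tz$, we obtain from~\eqref{eq:gen} and~\eqref{eq:drift}
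\begin{equation*}
\caL z^p+\partial_tz^p\geq p\,\omega_j\bigl(c'z^p-\vartheta|z|^{p-1}-\vartheta^2z^{p-2}\bigr)\geq p\,\omega_j\bigl(\tfrac12c'z^p-(C\vartheta)^p\bigr).
\end{equation*}
We integrate in $t$ and $x$ and sum over $j$. The boundary term at $t=0$ has the favourable sign, so
\begin{equation*}
\caL Y\geq\ep{-CM}\bigl(Y-\ep{-M^2}\bigr)\qquad\text{on }\{Y\leq1\}.
\end{equation*}
By~\eqref{eq:ibp}, $\int G(Y)\,\caL Y\,d\pi\leq0$ for every nonincreasing function $G$. Letting $G$ increase to the indicator of $\{Y<1\}$, we conclude that
\begin{equation}\label{eq:rare}
\pi\bigl(\tfrac12\leq Y<1\bigr)\leq2\ep{-M^2}\pi(Y<1).
\end{equation}

\paragraph{The energy of the trial state.}
Let $\Phi$ now be the normalized multiple of $\chi(2Y)\ep{-S/h}$. On its support $|\nabla Y|\leq\ep{CM}$. By~\eqref{eq:square} and~\eqref{eq:rare}, $\langle\sfH'\rangle_\Phi-\langle R\rangle_\Phi$ is negligible. In view of~\eqref{eq:glue} and~\eqref{eq:Rup}, it remains to show that
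\begin{equation}\label{eq:Ibound}
\langle\caI\rangle_\Phi\lesssim h\varpi(\gamma)|\Lambda'|.
\end{equation}
Let $F=\frac12\gamma^2\langle\varphi,B^2\Pi^2k^{-2}\omega^{-1}\varphi\rangle$, with the mode $k=0$ omitted. By~\eqref{eq:ibp} with $G=\chi(2Y)^2$ and by~\eqref{eq:rare}, $\langle\caL F\rangle_\Phi$ is negligible. On the other hand, \eqref{eq:gen} reads
\begin{equation*}
\caL F=\caI+2\caN(\nabla F')-h\gamma^2\sum_{k\neq0}\frac{B(k)^2\Pi(k)^2}{\omega(k)}.
\end{equation*}
Since $\omega\gtrsim\kappa$, the last term is $O(h\varpi(\gamma)|\Lambda'|)$. This is the only place where $d=1$ is special. We have $\|\nabla^2F'\|_2\lesssim\gamma\caI^{1/2}$ and, on the support of $\Phi$, $\gamma\|\kappa^{-1}\bar\varphi\|_2\leq P\caI^{1/2}+P\gamma\delta|\Lambda'|^{1/2}$. So~\eqref{eq:stress} with $q=2$ gives
\begin{equation*}
|\caN(\nabla F')|\leq P\tau\bigl(\caI+\gamma^2\delta^2|\Lambda'|\bigr)\leq\tfrac14\caI+h\gamma^2|\Lambda'|.
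\end{equation*}
This proves~\eqref{eq:Ibound}, and hence~\eqref{eq:C}. The proofs of Proposition~\ref{prop:main} and Theorem~\ref{thm:main} are complete.\hfill$\square$

\section{Proof of Theorem~\ref{thm:obs}}\label{sec:obs}

Let $\gamma=\max(C\eps,\ep{-M})$ as before. The function $U_f=\frac12\langle\varphi,f*\varphi\rangle$ equals $hO_f$ up to an additive constant.

\subsection{Pair correlations}

Fix $s$. The path $t\mapsto w_s+tf$, $|t|\leq\frac12$, satisfies Assumptions~\ref{as:reg} and~\ref{as:pos}. Let $E(t)$ be its approximate ground state energy. By Proposition~\ref{prop:expansion}, $|E''(t)|\lesssim h|\Lambda|$. Let $\Psi$ be either $\Psi(s)$ or $\Psi^0_s$. Theorem~\ref{thm:abstract} and~\eqref{eq:C} give $\langle\sfH\rangle_\Psi\leq E(0)+Ch\varpi(\gamma)|\Lambda|$, while~\eqref{eq:B} gives $\sfH+tU_f\geq E(t)-Ch\gamma^2|\Lambda|$. Hence
\begin{equation*}
t\bigl(\langle U_f\rangle_\Psi-E'(0)\bigr)\geq-Ch|\Lambda|\bigl(t^2+\varpi(\gamma)\bigr).
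\end{equation*}
Taking $t=\pm\varpi(\gamma)^{1/2}$ shows that both expectations are within $Ch|\Lambda|\varpi(\gamma)^{1/2}$ of $E'(0)$. This proves~(i). By~\eqref{eq:omega} and~\eqref{eq:E} we also obtain Bogoliubov's formula
\begin{equation}\label{eq:Ofvalue}
\frac{\langle U_f\rangle_{\Psi(s)}}{h|\Lambda|}=\frac1{2|\Lambda|}\sum_k\widehat f(k)\,\frac{k^2}{\omega_s(k)}+O\bigl(P\tau+\varpi(\gamma)^{1/2}\bigr).
\end{equation}

\subsection{The lower bound}

If $w$ is not constant, there are $k_0\neq0$ and $s_1<s_2$ such that $\widehat w_s(k_0)$ is positive on $[s_1,s_2]$ and has different values at the endpoints. Choose a nonzero real even function $f_1$ such that $\widehat f_1$ is smooth and supported near $\pm k_0$, and $f=f_1*f_1$ satisfies $\widehat f\leq\widehat w_s$ on $[s_1,s_2]$. If the support is small enough, $L$ and $\rho$ are large and $\eps$ is small, then~\eqref{eq:Ofvalue} shows that $\langle U_f\rangle_{\Psi(s)}$ changes by at least $h|\Lambda|/C$ between $s_1$ and $s_2$.

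The same is true of
\begin{equation*}
\widetilde U=\frac12\int_\Lambda|f_1*\varphi|^2\,\chi(e*\varphi),
\end{equation*}
because $|U_f-\widetilde U|\lesssim\int_{\{e*m>2\}}(e*m)^2\lesssim\caF$, and $\langle\caF\rangle_{\Psi(s)}\lesssim h\varpi(\gamma)|\Lambda|$ by~\eqref{eq:B}. The first bound of Lemma~\ref{lem:square} gives $\|\grad\widetilde U\|_m^2\lesssim U_f\leq U$ for $s\in[s_1,s_2]$, and $\langle U\rangle_{\Psi(s)}\leq\langle\sfH\rangle_{\Psi(s)}\lesssim h|\Lambda|$.

Now use~\eqref{eq:square} with the exact field $b=-\nabla\log\Psi^0_s$, for which $\|(\nabla+b)\Psi\|^2=|\Lambda|\,\caE_s(\Psi)$. By~\eqref{eq:Schr},
\begin{equation*}
\eps\Bigl|\frac d{ds}\langle\widetilde U\rangle_{\Psi(s)}\Bigr|=2\bigl|\operatorname{Im}\langle\Psi,\nabla\widetilde U\cdot(\nabla+b)\Psi\rangle\bigr|\lesssim h|\Lambda|\,\caE_s(\Psi(s))^{1/2}.
\end{equation*}
Integration from $s_1$ to $s_2$ gives $\eps\lesssim\sup_s\caE_s(\Psi(s))^{1/2}$, which is~(ii).\hfill$\square$

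\end{document}
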